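# Smoothing the real RAM in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erickson, van der Hoog and Miltzow studied how many bits a real RAM algorithm needs per input value when its $n$ inputs are perturbed by magnitude $\delta$. They proved the bound $O(d\log(d\Delta n/\delta))$ for algorithms that branch on polynomially many polynomials, each of degree at most $\Delta$ in at most $d$ variables.

We determine the optimal bound. For algorithms that branch on $C$ polynomials it is $\Theta(\log(C\Delta/\delta))$, with no dependence on $d$ or $n$. If the degree is constant, the number of binary digits needed after the point is $\log_2(C/\delta)\pm O(1)$ in every dimension. Rounding to the nearest grid point cannot achieve this. We use a randomized rounding that matches moments, and we analyze it with a new dimension-free inequality between a polynomial and its gradient on the cube.

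We also treat algorithms with no restriction on their polynomials, including those that take square roots. If the smoothed running time is $T$, then $O(T+\log(1/\delta))$ bits suffice, and this is optimal too.

## 1 Introduction

Geometric algorithms are usually designed for the real RAM, which computes exactly with real numbers. The model also captures the complexity class $\exists\mathbb R$: a problem lies in this class exactly when a real RAM can verify its witnesses in polynomial time [6]. Such witnesses may need exponentially many bits. Erickson, van der Hoog and Miltzow [6] used smoothed analysis [17] to show that, for many recognition problems, a slightly perturbed witness needs only logarithmically many bits per coordinate.

Their bound involves the number of polynomials on which the verifier branches, their degree, and the number of variables in each. We show that the first two parameters matter and that the third can be removed. We begin with the definitions. Logarithms are to base 2, and all implied constants are absolute.

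**The real RAM.** We use the model of [6]. It has word registers and real registers. Real values can be added, subtracted, multiplied and divided, and square roots are optional. Real values influence the control flow and the word registers only through the comparisons "$=0$" and "$>0$". We fix the number $n$ of real inputs, the word size, and any integer input. We assume that no input causes a division by zero or the square root of a negative number.

**Input precision and grid precision.** Two inputs are *equivalent* for an algorithm $A$ if all comparisons have the same outcomes on them. The *bit-length* of a fraction is the total binary length of its numerator and denominator. The *input precision* $\mathrm{bit}(x,A)$ is the least $b$ such that $x$ is equivalent to a rational vector whose entries have bit-length at most $b$.

To state bounds up to an additive constant, we also define the *grid precision* $\mathrm{grid}(x,A)$. It is the least integer $k\ge0$ such that $x$ is equivalent to a point of $2^{-k}\mathbb Z^n\cap[-1,2]^n$. Clearly
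$$\mathrm{bit}(x,A)\le 2\,\mathrm{grid}(x,A)+O(1).\tag{1}$$

**Smoothed analysis.** Fix $\delta\in(0,1]$. An adversary picks $g\in[0,1]^n$, and the input $x$ is uniform in the cube $R=g+[-\delta/2,\delta/2]^n$. We write $\mathrm{bit}_{\rm smooth}(A)$ and $\mathrm{grid}_{\rm smooth}(A)$ for the suprema over $g$ of the two expected precisions.

**Test families.** Signs take values in $\{-,0,+\}$. A set of real polynomials is a *test family* for $A$ if any two inputs on which all its members have equal signs are equivalent. We say that $A$ has *type* $(C,\Delta,d)$ if it has a test family of at most $C$ polynomials, each of degree at most $\Delta$ and involving at most $d$ variables. All three parameters are positive integers.

Without square roots, every compared value is a quotient of polynomials, and the numerators and denominators form a test family. So the assumption of *few polynomials* in [6] gives $C=n^{O(1)}$, while $\Delta$ and $d$ are the *arithmetic degree* and the *algebraic dimension*.

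**Earlier bounds.** Order types of random and of perturbed planar point sets were shown to need few bits in [5, 7, 9]. The main theorem of [6] states that, with few polynomials,
$$\mathrm{bit}_{\rm smooth}(A)=O\big(d\log(d\Delta n/\delta)\big).$$
Its proof gives grid precision $\log\big(3^d(d+1)!\,C\Delta/\delta\big)+O(1)$. A slicing argument in the style of Davenport [4] and Koiran [13] replaces $3^d(d+1)!$ by $d$. We recall it in Lemma 11 and do not claim it as new. The resulting bound $\log(Cd\Delta/\delta)+O(1)$ is the best that we know to follow from earlier methods, and it still grows with the dimension.

**Snapping.** The bounds of [6] and Lemma 11 come from *snapping*, which moves each coordinate to the nearest multiple of $\omega=2^{-k}$. For snapping, a dependence on the dimension is unavoidable. Let $x$ be uniform in $[0,1]^n$, let $y$ be the snapped point, and let $p(x)=3\sum_i x_i^2-n$. Then $p(x)<0$ with probability tending to $1/2$. But $\mathbb E\,y_i^2=1/3+\omega^2/6$, so $p(y)$ has mean $n\omega^2/2$ and variance $O(n)$. Hence snapping needs $\frac14\log n-O(1)$ bits to preserve this single comparison with probability $0.9$.

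**Paper structure.** Sections 2 and 3 state the results, and Section 4 discusses them. Section 5 proves the gradient inequality, and Section 6 constructs the rounding. Section 7 derives the upper bounds for algorithms. Section 8 contains the lower bounds.

## 2 Smoothed Analysis without the Dimension

Our main theorem places no restriction on $C$, $\Delta$, $d$ or the running time.

**Theorem 1.** *If $A$ has type $(C,\Delta,d)$, then*
$$\mathrm{grid}_{\rm smooth}(A)\le\log\frac{C\Delta\min\{d,\Delta^4\}}{\delta}+O(1).$$
*In particular, $\mathrm{bit}_{\rm smooth}(A)=O\big(1+\log(C\Delta/\delta)\big)$, independently of $d$ and $n$.*

The next theorem shows that this is best possible.

**Theorem 2.**

*(a) For all $n\ge1$, $C\ge4$, $\Delta\ge1$ and $\delta\in(0,1]$, there is an algorithm $A$ of type $(C,\Delta,1)$ with*
$$\mathrm{grid}_{\rm smooth}(A)\ge\log\frac{C\Delta}{\delta}-O(1),\qquad \mathrm{bit}_{\rm smooth}(A)\ge\frac12\log\frac{C\Delta}{\delta}-O(1).$$

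*(b) For $\delta=1$, every $\Delta$ and all sufficiently large $n$, there is an algorithm $A$ of type $(1,\Delta,n)$ with $\mathrm{grid}_{\rm smooth}(A)\ge2\log\Delta-O(1)$.*

Thus, for $C\ge4$, the worst smoothed input precision among algorithms of type $(C,\Delta,d)$ is $\Theta(\log(C\Delta/\delta))$ over the whole range of parameters. The grid precision is determined up to an additive constant whenever either $\Delta$ or $d$ is bounded. Part (b) shows that the factor $\min\{d,\Delta^4\}$ in Theorem 1 cannot simply be deleted.

**Rounding by moments.** Theorem 1 rests on the following replacement for snapping.

**Theorem 3 (Rounding).** *There is an absolute constant $K$ with the following property. Let $x$ be uniform in an axis-parallel cube $R\subset\mathbb R^n$ of side $\delta$, and let $\Delta\ge1$ and $0<\omega\le\delta/(K\Delta^5)$. Then $x$ can be rounded at random, coordinate by coordinate, to a point $y\in R\cap\omega\mathbb Z^n$ such that every polynomial $p$ of degree at most $\Delta$ satisfies*
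$$\Pr[\operatorname{sign}p(x)\ne\operatorname{sign}p(y)]\le K\Delta^5\omega/\delta .$$

The rounding does not depend on $p$. We divide $R$ into small cells and draw $y$ from the grid points in the cell of $x$. The distribution of $y$ has the same low moments as the uniform distribution on that cell, so $p(x)$ and $p(y)$ have the same conditional mean and variance. It remains to show that, in most cells, the variance is small compared with the squared mean.

For a polynomial map $F:\mathbb R^n\to\mathbb R^s$, write $\|\nabla F\|^2=\sum_i\|\partial_iF\|^2$, with Euclidean norms. The main technical result is the following.

**Theorem 4 (Gradient inequality).** *Let $F:\mathbb R^n\to\mathbb R^s$ be a polynomial map of degree at most $\Delta$, and let $x$ be uniform in $[-1,1]^n$. For all $M>0$,*
$$\Pr\big[\|\nabla F(x)\|>M\|F(x)\|\big]=O(\Delta^3/M).$$

**Related techniques.** For Gaussian inputs, Kane [10, 11] proved dimension-free inequalities of this kind by restricting polynomials to random circles. O'Donnell, Servedio, Tan and Kane [16] and Kelley and Meka [12] showed that Gaussian polynomials are locally concentrated. They combined this with moment matching to build pseudorandom generators. We take this overall plan from them.

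The new difficulty is the boundary of the cube. A smooth motion that stays inside the cube must slow down near a facet, so it sees only the damped derivatives $\sqrt{1-x_i^2}\,\partial_iF$. We remove the damping by working on random two-dimensional spheres, on which the gradient of $F$ spans a space of dimension at most $\Delta^2$.

Dimension-free comparisons of *norms* are known between a polynomial and its gradient [14], and between a cube and a grid [2]. Here we need to preserve signs at individual points.

**Applications.** Ball intersection graphs in unbounded dimension are listed in [6] as a limitation of that framework.

**Corollary 5.** *Perturb the centers and radii of $N$ balls in $\mathbb R^D$ by magnitude $\delta$. The resulting intersection graph has a realization with $2\log N+\log(1/\delta)+O(1)$ binary digits per number in expectation, for every $D$.*

*Proof.* The graph is determined by the signs of the radii $r_i$ and of $\|c_i-c_j\|^2-(r_i+r_j)^2$. Apply Theorem 1 with $C=N^2$ and $\Delta=2$. ∎

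We also obtain a bound for the intermediate values of a computation.

**Corollary 6.** *Let $A$ have type $(C,\Delta,d)$. Suppose its real registers always hold quotients of integer polynomials of degree at most $\Delta$, in at most $d$ variables, with coefficients of absolute value at most $c$. Then the perturbed input has an equivalent input on which the largest bit-length in a real register has expectation $O(\Delta\log(2Cd\Delta/\delta)+\log c)$.*

*Proof.* For such a polynomial $p$ and $y\in2^{-k}\mathbb Z^n\cap[-1,2]^n$, the number $2^{k\Delta}p(y)$ is an integer of absolute value at most $c(d+1)^\Delta2^{(k+1)\Delta}$. Take $k=\mathrm{grid}(x,A)$ and apply Theorem 1. ∎

## 3 Smoothed Analysis of Arbitrary Algorithms

The smoothed analysis in [6] excludes square roots and assumes few polynomials. A binary search example there shows that a logarithmic bound fails without the latter assumption. The following theorem gives the correct bound when all restrictions are dropped.

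**Theorem 7.** *Let $A$ be any real RAM algorithm, possibly using square roots, and let $T(x)$ be its running time. For every $g$,*
$$\mathbb E\,\mathrm{grid}(x,A)\le\log(1/\delta)+O(\mathbb E\,T(x)).$$
*Consequently $\mathbb E\,\mathrm{bit}(x,A)=O(\log(1/\delta)+\mathbb E\,T(x))$. Neither term in this bound can be improved by more than a constant factor.*

In particular, every verifier with polynomial smoothed running time has polynomial smoothed input precision. This theorem is much easier than Theorem 1. Once the square roots are eliminated, the classical slicing argument would also prove it.

## 4 Discussion

**What remains open.** We determine the input precision up to a constant factor. For the finer grid precision, our bounds do not match when $d$ and $\Delta$ are both large. With $C$ and $\delta=1$ fixed and $n$ unrestricted, the coefficient of $\log\Delta$ lies between $2$ and $5$. We do not know its value.

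**Precision and running time.** Theorem 7 bounds the length of a witness, not the time that a word RAM needs to check it. A real RAM may ignore its real input and decide the sign of an integer given by an arithmetic circuit. This is the problem PosSLP [1], for which no polynomial-time algorithm is known. So an efficient simulation of all real RAM algorithms, even on perturbed inputs, would require progress on PosSLP.

## 5 Polynomials on Random Spheres

In this section we prove Theorem 4. We use the following classical form of the weak-type inequality for the Hilbert transform; see Loomis [15] and [3, Section 5.6].

**Fact A.** *If $Q$ is a real univariate polynomial of degree at most $m$, then $\{t\in\mathbb R:|Q'(t)|>M|Q(t)|\}$ has Lebesgue measure $O(m/M)$.*

We first transfer this fact to a meridian of the sphere.

**Lemma 8.** *Let $f$ be a real trigonometric polynomial of degree at most $\Delta$, and let $\vartheta$ have density $\frac12\sin\vartheta$ on $(0,\pi)$. Then*
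$$\Pr\big[|f'(\vartheta)|>M\sin\vartheta\,|f(\vartheta)|\big]=O(\Delta/M).$$

*Proof.* We may assume $f\ne0$ and ignore its finitely many zeros. By symmetry it suffices to treat $\vartheta\le\pi/2$. Put $u=\tan(\vartheta/2)$ and $\sigma=u^2\in(0,1]$. Since $\cos\vartheta=(1-\sigma)/(1+\sigma)$, the density of $\sigma$ is at most $1$, and
$$|f'(\vartheta)|/\sin\vartheta\le2\,|df/d\sigma|.$$
Write $f=P(u)/(1+\sigma)^\Delta$, where $P$ is a real polynomial of degree at most $2\Delta$ with complex roots $r_j$. Then
$$\frac1f\frac{df}{d\sigma}=\sum_j\frac1{2u(u-r_j)}-\frac{\Delta}{1+\sigma}.$$
If $\operatorname{Re}r_j\le0$, the $j$th term has modulus at most $1/(2\sigma)$. Otherwise we write
$$\frac1{2u(u-r_j)}=\frac1{\sigma-r_j^2}-\frac1{2u(u+r_j)},$$
where the last term has modulus at most $1/(2\sigma)$. The polynomial $Q(\sigma)=\prod_{\operatorname{Re}r_j>0}(\sigma-r_j^2)$ is real, and
$$\left|\frac1f\frac{df}{d\sigma}\right|\le\left|\frac{Q'(\sigma)}{Q(\sigma)}\right|+\frac{2\Delta}{\sigma}.$$
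So the event in question forces $|Q'/Q|>M/4$ or $\sigma<8\Delta/M$. By Fact A, both have probability $O(\Delta/M)$. ∎

*Proof of Theorem 4.* Let $a_1,\dots,a_n,w$ be independent uniform points on the unit sphere $S^2\subset\mathbb R^3$, and write $a=(a_1,\dots,a_n)$. Let $z$ be an independent standard Gaussian vector in $\mathbb R^s$. Define
$$X(v)=(\langle a_1,v\rangle,\dots,\langle a_n,v\rangle),\qquad x=X(w).$$
By Archimedes' theorem, a coordinate of a uniform point on $S^2$ is uniform in $[-1,1]$. Hence $x$ is uniform in $[-1,1]^n$, even conditioned on $w$.

Put $\kappa_i=\sqrt{1-x_i^2}$, which is almost surely positive, and write $a_i=x_iw+\kappa_ie_i$. Conditioned on $(w,x)$, the vectors $e_i$ are independent and uniform on the unit circle of $w^\perp$. Define
$$\mu_i(x)=\frac{\|\partial_iF(x)\|^2}{\|\nabla F(x)\|^2},\qquad V_i=\sum_j\kappa_j\langle e_i,e_j\rangle\,\partial_jF(x),$$
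with $\mu_i=0$ where the gradient vanishes. Since $\langle a_j,e_i\rangle=\kappa_j\langle e_j,e_i\rangle$, the vector $V_i$ is the derivative of $F\circ X$ at $w$ in direction $e_i$. Let $E_i$ be the event
$$|\langle z,V_i\rangle|>\tfrac{M}{12}\,\kappa_i\,|\langle z,F(x)\rangle|.$$
We estimate the expectation of $W=\sum_i\mu_i(x)\mathbf 1_{E_i}$ from above and from below.

**Step 1: each event is rare on each sphere.** Fix $a$, $z$ and $i$. Write $w=a_i\cos\vartheta+b\sin\vartheta$, where $b$ is a unit vector orthogonal to $a_i$. Then $\vartheta$ is independent of $b$ and has density $\frac12\sin\vartheta$. Moreover $\kappa_i=\sin\vartheta$ and $dw/d\vartheta=-e_i$.

For fixed $b$, the function $\langle z,F(X(w))\rangle$ is a trigonometric polynomial in $\vartheta$ of degree at most $\Delta$. Its derivative is $-\langle z,V_i\rangle$. Lemma 8 gives
$$\Pr[E_i\mid a,z]=O(\Delta/M).\tag{2}$$

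**Step 2: the weights have a small envelope on each sphere.** Fix $a$ and put $\Lambda_i=\sup_{v\in S^2}\mu_i(X(v))$. We claim that
$$\sum_i\Lambda_i\le\Delta^2.\tag{3}$$
The polynomials of degree at most $\Delta-1$, restricted to $S^2$, form a space of dimension $\Delta^2$. Therefore the vectors
$$(\partial_1F,\dots,\partial_nF)(X(v))\in(\mathbb R^s)^n,\qquad v\in S^2,$$
span a space of dimension $r\le\Delta^2$. Let $u^1,\dots,u^r$ be an orthonormal basis of this space. For a vector $u$ in the space, denote its $i$th block by $u_i\in\mathbb R^s$. Cauchy–Schwarz gives $\|u_i\|^2\le\|u\|^2\sum_k\|u_i^k\|^2$. Hence $\Lambda_i\le\sum_k\|u^k_i\|^2$, and summing over $i$ proves (3).

The numbers $\Lambda_i$ do not depend on $w$, so (2) and (3) give
$$\mathbb E\,W\le\mathbb E\sum_i\Lambda_i\Pr[E_i\mid a,z]=O(\Delta^3/M).\tag{4}$$

**Step 3: a large gradient triggers the events.** Now condition on $(w,x)$, and suppose that $\|\nabla F(x)\|>M\|F(x)\|$. Put
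$$S=\sum_j\kappa_j^2\|\partial_jF(x)\|^2=\|\nabla F(x)\|^2\sum_j\mu_j\kappa_j^2 .$$
Call $i$ *good* if $\kappa_i^2\le2S/\|\nabla F(x)\|^2$. By Markov's inequality, the good indices have total $\mu$-weight at least $1/2$.

Fix a good $i$ and condition also on $e_i$. The numbers $\xi_j=\langle e_i,e_j\rangle$ for $j\ne i$ are independent and symmetric, with $|\xi_j|\le1$ and $\mathbb E\,\xi_j^2=1/2$. Replacing $\xi_i=1$ by an independent random sign does not change the law of $\|V_i\|$. When we expand the second and fourth moments, only terms with paired indices survive. This yields
$$\mathbb E\|V_i\|^2\ge S/2,\qquad\mathbb E\|V_i\|^4\le3S^2.$$
By the Paley–Zygmund inequality, $\|V_i\|^2\ge S/4$ with probability at least $1/48$. In that case $\|V_i\|\ge\frac13\kappa_i\|\nabla F(x)\|$, because $i$ is good.

Given $V_i$, we have $|\langle z,V_i\rangle|\ge\frac12\|V_i\|$ with probability at least $0.6$. We have $|\langle z,F(x)\rangle|\le2\|F(x)\|$ with probability at least $0.9$. So both hold with probability at least $1/2$, and then
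$$|\langle z,V_i\rangle|\ge\tfrac16\kappa_i\|\nabla F(x)\|>\tfrac M6\kappa_i\|F(x)\|\ge\tfrac M{12}\kappa_i|\langle z,F(x)\rangle|.$$
Thus $\Pr[E_i\mid w,x]\ge1/96$ for every good $i$, and $\mathbb E[W\mid w,x]\ge1/192$. We conclude that
$$\Pr\big[\|\nabla F(x)\|>M\|F(x)\|\big]\le192\,\mathbb E\,W,$$
and (4) finishes the proof. ∎

## 6 Rounding by Moments

In this section we prove Theorem 3. Partition $[-1,1]^n$ into congruent cubical *cells* of side $\ell$. For a nonconstant polynomial $p$ and a cell $Z$, define
$$\rho(Z)=\frac{\operatorname{Var}_Z(p)}{\mathbb E_Z[p^2]}\in[0,1],$$
where the subscript denotes the uniform distribution on $Z$. For vector-valued $H$ we write $\operatorname{Var}_Z(H)=\mathbb E_Z\|H-\mathbb E_ZH\|^2$. We use the Poincaré inequality for a cube, which holds in every dimension:
$$\operatorname{Var}_Z(H)\le(\ell/\pi)^2\,\mathbb E_Z\|\nabla H\|^2.$$

**Lemma 9 (Concentration in cells).** *If $p$ has degree at most $\Delta$ and $Z$ is a uniformly random cell, then $\mathbb E\,\rho(Z)=O(\Delta^3\ell)$.*

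*Proof.* We collect all derivatives of $p$ in one polynomial map. Let $\nabla^kp$ be the vector of the $n^k$ ordered partial derivatives of order $k$. Put $\lambda=2\ell$ and
$$G=(\lambda\nabla p,\ \lambda^2\nabla^2p,\ \dots,\ \lambda^\Delta\nabla^\Delta p),\qquad F=(p,G).$$
The map $F$ vanishes nowhere. Since $\nabla^{\Delta+1}p=0$, we have
$$\lambda\|\nabla F\|=\|G\|.\tag{5}$$
Let $Y=\|G\|/\|F\|\in[0,1]$. Theorem 4 and (5) give $\Pr[Y>\tau]=O(\Delta^3\lambda/\tau)$ on the whole cube. Therefore
$$\mathbb E\,Y^2=\int_0^12\tau\Pr[Y>\tau]\,d\tau=O(\Delta^3\ell).$$

It suffices to show that $\rho(Z)\le64\,\mathbb E_ZY^2$ for every cell $Z$. Put $\beta^2=\mathbb E_Zp^2$ and $\gamma^2=\mathbb E_Z\|G\|^2$. Both are positive. The Poincaré inequality and (5) give
$$\operatorname{Var}_Z(p)+\operatorname{Var}_Z(G)\le\gamma^2/(4\pi^2)\le\gamma^2/36.$$
In particular, $\rho(Z)\le\min\{1,\gamma^2/\beta^2\}$ and $\|\mathbb E_ZG\|\ge\frac56\gamma$.

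By Chebyshev's inequality, $\|G-\mathbb E_ZG\|\le\gamma/3$ on at least three quarters of $Z$. There we have $\|G\|\ge\gamma/2$. By Markov's inequality, $\|F\|^2\le4(\beta^2+\gamma^2)$ on at least three quarters of $Z$. Both hold on at least half of $Z$, so
$$\mathbb E_ZY^2\ge\frac{\gamma^2}{32(\beta^2+\gamma^2)}\ge\frac1{64}\min\Big\{1,\frac{\gamma^2}{\beta^2}\Big\}\ge\frac{\rho(Z)}{64}.\qquad∎$$

Next we need positive quadrature rules on equally spaced points. These are classical [18]. We include a short proof based on the $L^1$ Markov inequality of Hille, Szegő and Tamarkin [8].

**Fact B.** *There is an absolute constant $K_1\ge1$ such that $\int_I|f'|\le K_1m^2\ell^{-1}\int_I|f|$ for every interval $I$ of length $\ell$ and every polynomial $f$ of degree at most $m$.*

**Lemma 10.** *Let $I$ be a closed interval of length $\ell$, and let $\Gamma$ be a translate of $h\mathbb Z$, where $h\le\ell/(4K_1m^2)$. Then some probability distribution on $I\cap\Gamma$ has the same first $m$ moments as the uniform distribution on $I$.*

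*Proof.* We must show that the vector of these moments lies in the convex hull of the points $(t,t^2,\dots,t^m)$ with $t\in I\cap\Gamma$. By the separation theorem, it suffices to prove that $\int_If\ge0$ whenever $f$ has degree at most $m$ and is nonnegative on $I\cap\Gamma$.

Every $t\in I$ is within distance $h$ of $I\cap\Gamma$. So the negative part of $f$ satisfies $f^-(t)\le\int_{I\cap[t-h,t+h]}|f'|$. Integrating and using Fact B gives
$$\int_If^-\le2h\int_I|f'|\le\frac12\int_I|f|.$$
Hence $\int_If=\int_I|f|-2\int_If^-\ge0$. ∎

*Proof of Theorem 3.* Translate and scale $R$ to $[-1,1]^n$. In each coordinate, the grid becomes a translate of $h\mathbb Z$ with $h=2\omega/\delta$. Let
$$N=\lfloor1/(8K_1\Delta^2h)\rfloor,\qquad\ell=2/N.$$
If $K$ is large enough, then $N\ge1$ and $16K_1\Delta^2h\le\ell\le32K_1\Delta^2h$.

Divide $[-1,1]$ into $N$ intervals of length $\ell$. Independently for each $i$, draw $y_i$ from the distribution that Lemma 10 provides, with $m=2\Delta$, for the interval containing $x_i$.

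Constant polynomials need no argument, so let $p$ be nonconstant. Condition on the cell $Z$ that contains $x$. Both $x$ and $y$ then have independent coordinates, and their moments agree up to order $2\Delta$ in every coordinate. Hence $p(x)$ and $p(y)$ have the same mean $\bar p$ and the same variance $v$.

If $\bar p\ne0$, Cantelli's inequality shows that each of them fails to have the sign of $\bar p$ with probability at most $v/(v+\bar p^2)=\rho(Z)$. If $\bar p=0$, then $\rho(Z)=1$. In both cases,
$$\Pr[\operatorname{sign}p(x)\ne\operatorname{sign}p(y)\mid Z]\le2\rho(Z).$$
By Lemma 9, the average of the right side is $O(\Delta^3\ell)=O(\Delta^5\omega/\delta)$. The implied constant does not depend on $K$, so we may choose $K$ larger than it. ∎

## 7 From Polynomials to Algorithms

We now prove Theorem 1 and the upper bound of Theorem 7. For small $d$ we use the classical slicing argument.

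**Lemma 11.** *Let $x$ be uniform in $R$, and let $y$ be the result of snapping $x$ to $\omega\mathbb Z^n$. If $p$ has degree at most $\Delta$ and involves at most $d$ variables, then*
$$\Pr[\operatorname{sign}p(x)\ne\operatorname{sign}p(y)]\le d\Delta\omega/\delta.$$

*Proof.* Snap the $d$ relevant coordinates one at a time. When it is the turn of $x_j$, condition on all other coordinates. Then $p$ becomes a univariate polynomial. If it is identically zero, its sign does not change. Otherwise its sign changes only if $x_j$ is within $\omega/2$ of one of at most $\Delta$ roots. This has probability at most $\Delta\omega/\delta$. ∎

*Proof of Theorem 1.* Let $\omega=2^{-k}$ with $k\ge0$. Both roundings produce points of $[-1,2]^n$. Take a union bound over the test family, using the better of Theorem 3 and Lemma 11. This gives
$$\Pr[\mathrm{grid}(x,A)>k]\le B\,2^{-k},\qquad B=KC\Delta\min\{d,\Delta^4\}/\delta,$$
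where we may assume $K\ge1$. If $\omega$ is too large for Theorem 3, the corresponding bound exceeds $1$ and holds trivially. Therefore
$$\mathbb E\,\mathrm{grid}(x,A)\le\sum_{k\ge0}\min\{1,B2^{-k}\}\le\log B+3.$$
The bound on the input precision follows from (1). ∎

For arbitrary algorithms, we construct a test family for the first $t$ steps.

**Lemma 12.** *For every real RAM algorithm with square roots and every $t\ge0$, there is a family of at most $6^t$ polynomials, of degree at most $6^t$, whose signs determine the first $t$ instructions executed and the outcomes of their comparisons.*

*Proof.* Only real comparisons make the instruction sequence depend on $x$. So the first $t$ steps form a tree with fewer than $2^t$ real comparisons. Fix one of them, together with the path leading to it.

Along this path, represent each real register as $p/q$, where $q>0$ on all inputs that follow the path. Here $p$ and $q$ are polynomials in $x$ and in one extra variable for each square root taken so far. Sums, differences and products are formed as usual. For the other two operations we use
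$$\frac{p_1/q_1}{p_2/q_2}=\frac{p_1p_2q_2}{q_1p_2^2},\qquad\sqrt{p/q}=\frac{\zeta}{q}\quad\text{with }\zeta=\sqrt{pq}.$$
Give each input variable weight $1$, and give a new variable $\zeta=\sqrt c$ half the weighted degree of $c$. Each step at most triples the largest weighted degree. So our comparison is decided by the sign of a polynomial of weighted degree at most $3^t$.

Let $\zeta=\sqrt c$ be the latest root occurring in this polynomial. Replacing $\zeta^2$ by $c$ brings it to the form $a+b\zeta$ without raising the weighted degree. The sign of $a+b\zeta$ is determined by the signs of $a$, $b$ and $a^2-b^2c$:

- If $a^2-b^2c>0$, it is the sign of $a$.
- If $a^2-b^2c<0$, it is the sign of $b$.
- If $a^2-b^2c=0$, it is the sign of $a$ when $ab>0$, and zero otherwise.

These three polynomials involve only earlier roots, and their weighted degree is at most twice as large. After at most $t$ rounds we have at most $3^t$ polynomials in $x$ alone, of degree at most $6^t$. Take the union over all comparisons in the tree. By induction on the steps, inputs with equal signs follow the same path. ∎

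*Proof of the upper bound in Theorem 7.* Suppose $T(x)\le t$ and $y$ has the same signs as $x$ on the family of Lemma 12. Then $x$ and $y$ are equivalent. Theorem 3 and $6^6\le2^{16}$ give
$$\Pr[\mathrm{grid}(x,A)>k]\le\Pr[T(x)>t]+K\,2^{16t-k}/\delta.$$
For $k=\lceil\log(1/\delta)\rceil+j$ with $j\ge0$, choose $t=\lfloor j/32\rfloor$. The last term is then at most $K2^{-j/2}$. Summing over $k$ yields
$$\mathbb E\,\mathrm{grid}(x,A)\le\log(1/\delta)+32\,\mathbb E\,T(x)+O(1).$$
Since $T\ge1$, the theorem follows. ∎

## 8 Lower Bounds

It remains to prove Theorem 2 and the optimality claim in Theorem 7.

*Proof of Theorem 2(a).* The algorithm reads only $x_1$. Put
$$L=\lfloor1/\delta\rfloor,\qquad N=\lfloor(C-2)/2\rfloor\Delta,\qquad k=\lfloor\log(NL)\rfloor.$$
Then $NL\ge C\Delta/(10\delta)$. Let $S$ consist of those numbers in $(0,1/L)$ that are multiples of $2^{-k}$ or fractions with denominator at most $\sqrt{NL}$. There are at most $N$ numbers of each kind, so $|S|\le(C-2)\Delta$.

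Split $S$ into at most $C-2$ groups of size at most $\Delta$. For each group, form the product of the factors $bx_1-a$ over its members $a/b$. The algorithm determines the signs of these products, of $x_1$, and of $1-Lx_1$. It has type $(C,\Delta,1)$.

Take $g_1=\delta/2$. Almost surely $x_1\in(0,1/L)\setminus S$, and then the first coordinate of every equivalent input lies in this set too. That coordinate is not a multiple of $2^{-k}$. If it is rational, its denominator exceeds $\sqrt{NL}$. Both bounds follow. ∎

*Proof of Theorem 2(b).* We may assume that $\Delta$ is large. Let $j=\lfloor(\Delta+2)/4\rfloor$. Define the integer polynomial $r$ of degree $2j-2$ by
$$r(\sin^2\phi)=(\sin j\phi/\sin\phi)^4.$$
On $(0,1]$ we have $r(t)\le\min\{j^4,t^{-2}\}$. For $t\le j^{-2}$ we have $r(t)\ge(2j/\pi)^4$. Hence
$$\int_0^1t^2r(t)^2\,dt=O(j^2),\qquad\int_0^1t\,r(t)^2\,dt=\Omega(j^4).$$
So there is an integer $k=2\log\Delta-O(1)$ for which
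$$f(t)=t\,(t-2^{-k})\,r(t)^2$$
has negative integral over $[0,1]$. This polynomial has degree $4j-2\le\Delta$ and is nonnegative on $2^{-k}\mathbb Z$.

Let the algorithm test whether $\sum_if(x_i)<0$, and let $x$ be uniform in $[0,1]^n$. By the law of large numbers, the test succeeds with probability tending to $1$ as $n\to\infty$. It fails at every point of $2^{-k}\mathbb Z^n$. Thus $\mathrm{grid}(x,A)>k$ with probability tending to $1$. ∎

*Proof of optimality in Theorem 7.* For the term $\mathbb E\,T$ we use binary search, following the example in [6]. Let $x_1$ be uniform in $[0,1]$ and perform $t$ rounds of bisection. This takes $O(t)$ steps and has $2^t$ equally likely outcomes. At most $2^{2b+1}$ rationals have bit-length at most $b$, and each produces a single outcome. So the input precision exceeds $\lfloor t/2\rfloor-1$ with probability at least $1/2$.

For the term $\log(1/\delta)$, let $\delta=2^{-2^s}$ and $g_1=\delta/2$. In $O(s)$ steps, an algorithm can compute $\delta$ by repeated squaring and test whether $0<x_1<\delta$. Every rational in this interval has bit-length at least $2^s=\log(1/\delta)$. ∎
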